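\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sP}{\mathcal{P}}

\begin{document}

\title{Fair Representation Clustering without Location Consolidation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fair representation $k$-median, $n$ points of a metric space are divided into $\ell$ groups, and each cluster must take between an $\alpha_j$ and a $\beta_j$ fraction of its points from group $j$. Dai, Makarychev, and Vakilian gave a randomized $O(\log k)$-approximation that meets these constraints exactly and runs in time $n^{O(\ell)}$. Their proof relies on a constant-factor approximation for ordinary $k$-median, a reduction to $k$ locations, and the tree embedding theorem.

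We give a short proof of their theorem whose only outside fact is that linear programs can be solved in polynomial time. We use a solution of the $k$-median LP, without rounding it, to put the points in random order. This order defines nested partitions of the original input. On these partitions, a knapsack-type recurrence finds a fair clustering of expected cost at most $8(3+\ln 2k)$ times the optimum.
\end{abstract}

\section{Introduction}

When people are treated according to the cluster they are placed in, one may want every cluster to contain a reasonable share of every protected group. \citet{CKLV17} formalized this requirement for two groups. We consider the version for several groups, due to \citet{BCFN19} and \citet{BGK19}.

\begin{definition}[fair representation $k$-median]\label{def:fair}
The input is an $n$-point metric space $(X,d)$, a partition of $X$ into groups $X_1,\dots,X_\ell$, an integer $k\in[n]$, and bounds $\alpha_j,\beta_j$ for $j\in[\ell]$. An assignment $\phi:X\to X$ is \emph{fair} if it takes at most $k$ values, called centers, and every cluster $C=\phi^{-1}(c)$ satisfies
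\[
\alpha_j|C|\le |C\cap X_j|\le \beta_j|C|\qquad\text{for all } j\in[\ell].
\]
We seek a fair assignment that minimizes $\cost(\phi)=\sum_{x\in X}d(x,\phi(x))$. The minimum is denoted by $\opt$.
\end{definition}

The algorithms of \citet{BCFN19} and \citet{BGK19} have constant approximation factors, but may miss the bounds by a few points per cluster. \citet{DMV22} showed that the bounds can be met exactly, with approximation factor $O(\log k)$, in time $n^{O(\ell)}$. They run a constant-factor algorithm for ordinary $k$-median and move every point to its center, a step called \emph{location consolidation}. They then apply the tree embedding theorem of \citet{FRT04} to the $k$ remaining locations, make the tree binary, and run a dynamic program (DP) over the points that enter and leave each subtree.

\paragraph{Other Related Work.}
\citet{WFW22} obtained the same guarantee at about the same time, also by a tree embedding and a DP. Consolidation followed by a tree embedding appears earlier in the $O(\log k)$-approximation for capacitated $k$-median written up by \citet{ABMMW19}. \citet{Vak26} recently used this scheme for the related pairwise fairness constraint, with running time polynomial in $\ell$.

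\subsection{Our Results}

We reprove the main theorem of \citet{DMV22}, with an explicit constant.

\begin{theorem}\label{thm:main}
Fair representation $k$-median has a randomized algorithm with running time $n^{O(\ell)}$ that always returns a fair assignment, of expected cost at most $8(3+\ln 2k)\,\opt$. The best of $O(\log n)$ independent runs is an $O(\log k)$-approximation with high probability.
\end{theorem}

The purpose of consolidation is to replace the $\log n$ loss of a tree embedding by $\log k$. Our observation is that this does not require reducing the number of points. When a metric is partitioned by random balls, the loss is the logarithm of a ratio: the total weight of the points, divided by the weight near a given point. We are free to choose the weights. A solution of the $k$-median LP has total weight at most $k$, and it puts weight at least $1/2$ near every point. So the ratio is at most $2k$.

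The algorithm therefore solves the LP, samples nested partitions of $X$ from it, and runs a DP that chooses the centers and the cluster compositions together. The $k$-median algorithm, the consolidated instance, and the transfer of solutions between instances all disappear. One telescoping sum takes the place of the embedding theorem, and no tree has to be made binary. In exchange we solve one LP, and the DP keeps a count of its centers.

The tools we use are known. The partitions are those of \citet{CKR05}, nested and summed over scales as in \citet{FRT04}. Drawing the ball centers from a measure appears in \citet{LN05}, and we compare an inner and an outer ball as \citet{MN07} do. Claim~\ref{clm:weights} is the filtering observation of \citet{LV92}. \citet{CCGG98} already built a tree for $k$-median from an LP solution, and \citet{ANS17} ordered facilities at random by their LP values for a different problem. Claim~\ref{clm:plans} is the standard formula for transportation cost on a tree; see \citet{Cha02} and, in fair clustering, \citet{Vak26}. The DP is a variant of those of \citet{DMV22} and \citet{WFW22}. Our contribution is to drive the partitions by the unrounded LP weights, which shortens the whole argument.

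\begin{remark}\label{rem:profiles}
The two extensions noted by \citet{DMV22} are covered as well. First, our proof uses the bounds $\alpha_j,\beta_j$ only to test whether a vector of group counts is allowed. It therefore applies to any family of allowed vectors for the nonempty clusters, given by a membership oracle. Second, if groups overlap, we classify the points by the set of groups that contain them. With $\ell'$ nonempty classes, the first extension gives running time $n^{O(\ell')}$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
We assume that a fair assignment exists; this is the case exactly when $X$ itself satisfies the bounds. Centers are points of $X$. Allowing centers elsewhere in an ambient metric space changes $\opt$ by a factor of at most $2$, since each center can be moved to the nearest point of its cluster. Distinct points may be at distance $0$. Distances are rational, and we scale them to be integers. As usual, running times omit a factor polynomial in the bit length of the input numbers. We write $B(x,r)=\{u\in X: d(x,u)\le r\}$ and $y(U)=\sum_{u\in U}y_u$.

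\paragraph{Profiles.}
The \emph{profile} of $S\subseteq X$ is the vector $v(S)$ with coordinates $v_j(S)=|S\cap X_j|$. Let $F$ be the set of integer vectors $q$ with $0\le q\le v(X)$ and $\alpha_j\|q\|_1\le q_j\le\beta_j\|q\|_1$ for all $j$. A cluster satisfies the bounds if and only if its profile is in $F$. Note that $0\in F$.

\section{Algorithm}\label{sec:algorithm}

\subsection{Fractional Centers}

We compute an optimal solution $(a,y)$ of the standard $k$-median LP, which ignores the groups:
\[
\min \sum_{x,c\in X} d(x,c)\,a_{xc}
\quad\text{subject to}\quad
\sum_{c\in X}a_{xc}=1\ \ \forall x,\qquad 0\le a_{xc}\le y_c\ \ \forall x,c,\qquad y(X)\le k.
\]

\begin{claim}\label{clm:weights}
There are integers $s_x\ge0$ such that $y(B(x,s_x))\ge 1/2$ for all $x\in X$, and $\sum_x s_x\le 2\,\opt$.
\end{claim}

\begin{proof}
Let $s_x=\lfloor 2\sum_c d(x,c)\,a_{xc}\rfloor$. Since distances are integers, Markov's inequality shows that the distribution $(a_{xc})_{c\in X}$ puts mass at least $1/2$ on $B(x,s_x)$. The first statement follows from $y_c\ge a_{xc}$. Every fair assignment gives a feasible LP solution of the same cost, which implies the second.
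\end{proof}

\subsection{From Weights to Nested Partitions}

Order $X$ as follows. Draw the points of positive weight one at a time, without replacement and with probability proportional to $y$. Then append the points of weight zero in any order. If $y(U)>0$, the first point of $U$ in this order is $u\in U$ with probability $y_u/y(U)$, as one sees by conditioning on the draw that first hits $U$. The \emph{leader} $\lambda(x,r)$ is the first point of $B(x,r)$.

The intervals $I_i=\{2^i-1,\dots,2^{i+1}-2\}$, $i\ge0$, partition the nonnegative integers, and $|I_i|=2^i$. Let $h$ be the least integer such that $2^h-1$ is at least the diameter of $X$. For $i=0,\dots,h$, choose $r_i\in I_i$ uniformly and independently of the order. Define a partition $\sP_i$ of $X$ into \emph{cells of level $i$}: two points share a cell if they have the same leader at each of the radii $r_i,r_{i+1},\dots,r_h$. Then $\sP_i$ refines $\sP_{i+1}$, and $\sP_h=\{X\}$. Let
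\[
D(x,z)=\sum_{i\,:\ \sP_i\text{ separates }x\text{ and }z}2^i .
\]

\begin{lemma}\label{lem:partitions}
For all $x,z\in X$,
\[
d(x,z)\le 4D(x,z)\quad\text{always,}\qquad\text{and}\qquad
\E\, D(x,z)\le 2s_x+2(1+\ln 2k)\,d(x,z).
\]
\end{lemma}

\begin{proof}
Let $t$ be the lowest level at which $x$ and $z$ share a cell, so that $D(x,z)=2^t-1$. The two points have a common leader at radius $r_t$. Hence $d(x,z)\le 2r_t\le 4(2^t-1)$, which is the first inequality.

For a fixed integer $r\ge0$, let $\sigma(r)=\Pr[\lambda(x,r)\ne\lambda(z,r)]$. If $t>0$, then the leaders differ at radius $r_{t-1}$, and $D(x,z)<2\cdot2^{t-1}$. Therefore
\begin{equation}\label{eq:scales}
\E\,D(x,z)\le 2\sum_{i=0}^h 2^i\Pr[\lambda(x,r_i)\ne\lambda(z,r_i)]
=2\sum_{i=0}^h\sum_{r\in I_i}\sigma(r)\le 2\sum_{r\ge0}\sigma(r).
\end{equation}
Put $\delta=d(x,z)$ and $U_r=B(x,r)\cup B(z,r)$, and let $r\ge s_x+\delta$. By the triangle inequality, $U_{r-\delta}\subseteq B(x,r)\cap B(z,r)$. So if the first point of $U_r$ lies in $U_{r-\delta}$, it is the leader of both $x$ and $z$ at radius $r$. Thus
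\[
\sigma(r)\le 1-\frac{y(U_{r-\delta})}{y(U_r)}\le \ln y(U_r)-\ln y(U_{r-\delta}).
\]
All the weights here lie in $[1/2,k]$, by Claim~\ref{clm:weights}. Summed over $r\ge s_x+\delta$, the right-hand side splits into $\delta$ telescoping sums, one for each residue modulo $\delta$, and each is at most $\ln 2k$. (If $\delta=0$, all terms vanish.) The remaining $s_x+\delta$ values of $r$ contribute at most $1$ each. Hence $\sum_{r\ge 0}\sigma(r)\le s_x+\delta+\delta\ln 2k$, and \eqref{eq:scales} gives the second inequality.
\end{proof}

\subsection{Fair Assignment on Nested Partitions}

Now fix the partitions. We show how to find a fair assignment that minimizes
\begin{equation}\label{eq:Dcost}
D(\phi):=\sum_{x\in X}D(x,\phi(x))=\sum_{i=0}^h\sum_{S\in\sP_i}2^i\,\bigl|\{x\in S:\phi(x)\notin S\}\bigr|.
\end{equation}

\subsubsection{Plans}

A \emph{plan} $p$ gives each $c\in X$ a vector $p(c)\in F$, so that at most $k$ of these vectors are nonzero and their sum is $v(X)$. Every fair assignment $\phi$ has a plan, namely $p(c)=v(\phi^{-1}(c))$. Write $p(S)=\sum_{c\in S}p(c)$, and define
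\[
e(S,q)=\sum_{j=1}^{\ell}\max\{v_j(S)-q_j,\,0\},
\qquad
\Phi(p)=\sum_{i=0}^h\sum_{S\in\sP_i}2^i\,e(S,p(S)).
\]

\begin{claim}\label{clm:plans}
Every assignment $\phi$ with plan $p$ has $D(\phi)\ge\Phi(p)$. Given a plan $p$, we can find in polynomial time a fair assignment $\phi$ with $D(\phi)=\Phi(p)$.
\end{claim}

\begin{proof}
The centers in a cell $S$ receive $p_j(S)$ points of group $j$. So at least $e(S,p(S))$ points of $S$ are assigned outside $S$, and \eqref{eq:Dcost} gives the inequality.

Given $p$, place $p_j(c)$ seats for group $j$ at each $c$. Visit the cells in order of increasing level. In each cell $S$, give unseated points of $S$ free seats of their own group in $S$, for as long as this is possible. Up to this moment, points and seats of $S$ have been matched only with each other. So exactly $e(S,p(S))$ points of $S$ remain unseated, and no seat for them is left in $S$. In the last cell we have $p(X)=v(X)$, so all points are seated and all seats are filled. The resulting assignment has plan $p$, hence is fair. Exactly $e(S,p(S))$ points leave each cell $S$, so $D(\phi)=\Phi(p)$.
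\end{proof}

\subsubsection{Dynamic Program}

\begin{lemma}\label{lem:DP}
A plan that minimizes $\Phi$ can be found in time $n^{O(\ell)}$.
\end{lemma}

\begin{proof}
The \emph{children} of a cell of level $i$ are the cells of level $i-1$ inside it, or its points if $i=0$. We treat cells of different levels as distinct, even if they are equal as sets. For a cell $S$, an integer $0\le m\le k$, and an integer vector $0\le q\le v(X)$, consider all choices of $p(c)\in F$ for $c\in S$ that have exactly $m$ nonzero vectors and satisfy $p(S)=q$. Let $M_S(m,q)$ be the minimum, over these choices, of the sum of the terms of $\Phi$ that belong to $S$ and its descendants. It is $\infty$ if there is no such choice.

For a single point $c$, set $M_c(0,0)=0$ and $M_c(1,q)=0$ for $q\in F\setminus\{0\}$; all other entries are $\infty$. Let $S\in\sP_i$ have children $S_1,\dots,S_b$. The term of $S$ depends only on $q$, and the choices in different children interact only through their totals. Hence
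\[
M_S(m,q)=2^i\,e(S,q)+(M_{S_1}\oplus\dots\oplus M_{S_b})(m,q),
\]
where $\oplus$ is the associative operation
\[
(M\oplus M')(m,q)=\min_{0\le m'\le m,\ 0\le q'\le q}\bigl\{M(m',q')+M'(m-m',q-q')\bigr\}.
\]
The minimum of $\Phi$ is $\min_{m\le k}M_X(m,v(X))$, taken at the cell of level $h$. Tracing back the minimizers gives the plan. There are at most $n(h+1)$ cells, each table has at most $(n+1)^{\ell+1}$ entries, and we apply $\oplus$ a total of $n-1$ times. So the running time is $n^{O(\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve the LP, sample the partitions, compute a plan $p$ by Lemma~\ref{lem:DP}, and turn it into a fair assignment $\phi$ by Claim~\ref{clm:plans}. This takes time $n^{O(\ell)}$. Fix in advance an optimal fair assignment $\phi^*$, with plan $p^*$. By Lemma~\ref{lem:partitions}, Claim~\ref{clm:plans}, and the choice of $p$,
\[
\cost(\phi)\le 4D(\phi)=4\Phi(p)\le4\Phi(p^*)\le 4D(\phi^*).
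\]
Taking expectations and using Lemma~\ref{lem:partitions} and Claim~\ref{clm:weights}, we get
\[
\E\,\cost(\phi)\le 8\sum_{x\in X}s_x+8(1+\ln 2k)\sum_{x\in X}d(x,\phi^*(x))\le 8(3+\ln 2k)\,\opt .
\]
By Markov's inequality, a run costs at most twice this bound with probability at least $1/2$. For any $\gamma>0$, the best of $\lceil\gamma\log_2 n\rceil$ runs therefore does so with probability at least $1-n^{-\gamma}$.
\end{proof}

\section{Conclusions}

The $O(\log k)$-approximation for fair representation $k$-median needs only a fractional solution of ordinary $k$-median, and it can work on the original points throughout. The factor $\log k$ comes from the ratio between the total LP weight and the weight near a point. The exponent $\ell$ comes only from the size of the DP tables.

We have not revisited the faster algorithm of \citet{DMV22} for exact proportions. Their question of whether the running time can be made polynomial in $\ell$ also remains. A better approximation factor, even for two groups, would carry over to soft uniform capacitated $k$-median \citep{BCFJMV24}.

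\end{document}
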